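# Curves of low genus on surfaces of general type with small $c_1^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roulleau and Rousseau proved that the very generic members of some families of Horikawa surfaces contain no rational curve. For all families with even $c_1^2$, we study how special a surface must be in order to contain a curve of given genus and degree. In characteristic zero, a curve of geometric genus $g$ whose canonical image has degree $d$ imposes at least $\min(d,\chi-2)-g$ conditions, apart from some obvious curves, and this bound is attained. In every characteristic other than $2$, we find the exact codimension of the locus of surfaces containing a non-obvious curve of genus at most $g$. We deduce the list of rational and elliptic curves on the very generic surface.

## 1. Introduction

This paper concerns quantitative forms of the following conjecture.

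**Conjecture 1** (Lang). *A complex surface of general type contains only finitely many rational and elliptic curves.*

Bogomolov [Bo] proved it when $c_1^2>c_2$. The Horikawa surfaces with $c_2=5c_1^2+36$ lie at the opposite end of the geography. By Horikawa [Ho], and Liedtke [Li] in odd characteristic, they are the minimal resolutions of the double covers of

1. $Y=\mathbb P^2$, branched along an octic ($\chi=4$);
2. $Y=\mathbb P^2$, branched along a curve of degree $10$ ($\chi=7$);
3. $Y=\mathbb F_N$, branched along a curve of class $6T+2aF$, where $2a\ge -N$, $a+N\ge2$ and $\chi=3N+2a-1\ge5$.

The branch curve has at most $ADE$ singularities. On $\mathbb F_N$ we write $F$ for a fibre, $T$ for a section with $T^2=N$, and $E$ for a section of class $T-NF$.

Roulleau and Rousseau [RR] showed that a very generic complex surface of type (1), or of type (3) with $a=3$, has no rational curve. They also showed that a very generic surface of type (2) is algebraically hyperbolic. Aravena, Negrete and Yeong [ANY] have since classified the rational and elliptic curves on very generic complex surfaces of the three types. Guo, Hou and Xie [GHX], using an inequality of OpenAI, have announced Conjecture 1 and its analytic version for all complex surfaces of general type. These results do not give the codimension of the locus where further curves appear. Nor do they apply in positive characteristic, where there are unirational Horikawa surfaces [Li]. We address both points.

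We work over an uncountable algebraically closed field $k$ of characteristic different from $2$. Let $2L$ be the class of the branch curve, and put $V=H^0(Y,2L)$ and $K=K_Y+L$. For $f\in V$ with an $ADE$ divisor $D$, let $\pi:X_f\to Y$ be the cover $y^2=f$. Its canonical class is $\pi^*K$.

Let $C\subset X_f$ be an integral curve and $\Gamma=\pi(C)$. The *genus* of $C$ is its geometric genus. Its *degree* is $d=K\cdot\Gamma$, the degree of its canonical image. In type (3), we call $C$ *horizontal* unless $\Gamma$ is a fibre, or $N>0$ and $\Gamma=E$. In types (1) and (2), all curves are called horizontal. The least degree of a horizontal curve in the three types is
$$\nu=1,\qquad \nu=2,\qquad \nu=a+2N-2=\tfrac12(\chi+N-3).$$
Let $\Sigma_{g,d}\subset V$ be the constructible set of those $f$ for which $X_f$ contains a horizontal curve of genus $g$ and degree $d$.

**Theorem 2.** *In characteristic zero, for all $g$ and $d$,*
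$$\operatorname{codim}\Sigma_{g,d}\ \ge\ \min(d,\chi-2)-g .$$
*Equality holds for $g\le d=\nu$. It holds for all $g\le d\le \chi-2$ such that $d$ is the degree of a horizontal curve, provided the type is (1), (2), or (3) with $a\ge N-1$.*

The last condition includes $N=0$ and $N=1$. Theorem 2 is an analogue, for curves of given genus, of the theorems of Green [Gr] and Voisin [V1] on the large components of the Noether–Lefschetz locus. It shows that a horizontal curve of genus $g$ occurring in codimension less than $\chi-2-g$ lies over a line, a conic or a section of $\mathbb F_N$.

**Theorem 3.** *Let $0\le g\le\nu$. In every characteristic other than $2$, the locus of surfaces containing a horizontal curve of genus at most $g$ has codimension exactly $\nu-g$.*

*In characteristic zero it has only one component of that codimension. This component consists of the $f$ whose restriction to some line, respectively some section in $|T|$, has the form $A^2B$ with $\deg B=2g+2$.*

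In particular, $\nu$ is the least genus of a horizontal curve on a very generic surface. Here "very generic" means outside a countable union of proper closed subsets of $V$.

**Corollary 4.** *In every characteristic other than $2$, a very generic Horikawa surface contains finitely many rational and elliptic curves. According to its type, they are:*

1. *the preimages of the bitangents of $D$, which are elliptic;*
2. *none;*
3. *the singular fibres of $X_f\to\mathbb P^1$, which are elliptic (both rulings count if $(N,a)=(0,3)$); the curves over $E$ if $a\le 2$; and the $2a+N$ exceptional curves of the resolution if $a<0$.*

Over $\mathbb C$, this corollary is due to [RR] and [ANY].

A parameter count suggests that $g\ge d$ for all horizontal curves on a very generic surface. We do not prove this for $d>\chi-2$. We also obtain no bound growing with $d$ in positive characteristic.

The proof of Theorem 2 starts from the variational method of Clemens, Ein and Voisin [Cl, Ei, V2]. That method is usually applied when the curve follows all deformations of $f$. We apply it to an arbitrary subspace of deformations, by factoring them through products of two canonical sections and joining these products by chains of lines.

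In characteristic $p$ a curve may depend inseparably on $f$, and we use zero-cycles instead. Following Riedl–Yang [RY] and Riedl–Woolf [RW], who treat rational curves on complete intersections, we regard the surface as a section of a Calabi–Yau variety.

Section 2 collects the tools. Section 3 proves the inequality of Theorem 2, and Section 4 treats positive characteristic. Section 5 constructs surfaces attaining the bounds and completes the proofs.

## 2. Set-up

### 2.1. Horikawa surfaces

The system $|K|$ has no base point, and $h^0(K)=\chi-1$. On the plane $K=\mathcal O(\nu)$. On $\mathbb F_N$,
$$K=T+(a+N-2)F=E+\nu F,\qquad -K_Y=2E+(N+2)F .$$
In affine coordinates $(t,u)$ with $E=\{u=\infty\}$, we have
$$f=\sum_{j=0}^6 f_j(t)u^j,\qquad \deg f_j\le \delta_j:=2a+(6-j)N .$$
In particular $f_6=0$ if $a<0$. Since $D$ is reduced, $(f_5,f_6)\ne(0,0)$.

**Lemma 5.** *For a horizontal curve, the restriction $H^0(Y,K)\to H^0(\Gamma,K)$ has rank $r+1$, where $r=\min(d,\chi-2)$.*

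*Proof.* The rank is at most $d+1$, so the claim is clear if the map is injective. Otherwise $\Gamma$ lies in a member of $|K|$. It is then a line, a conic, or a section of class $T+jF$ with $j\le a+N-2$. Thus $\Gamma\simeq\mathbb P^1$ and $H^1(K-\Gamma)=0$, and the rank is $d+1$. ∎

### 2.2. Deformations of curves

In this subsection $k=\mathbb C$. Consider a component of $\Sigma_{g,d}$ of codimension $c$. It is dominated by a smooth variety $S$ carrying a smooth projective family $\mathcal C\to S$ of curves of genus $g$, with maps $C_s\to X_{f_s}$ birational onto horizontal curves of degree $d$. After shrinking $S$, we may assume the following.

- The map $S\to V$ has constant rank, and the branch curves are equisingular.
- The family $\mathcal C$ maps to the family of minimal resolutions, obtained by repeatedly blowing up the singular locus.
- The section $y$ vanishes identically either on all the $C_s$ or on none.

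Fix a point of $S$, with equation $f$, smooth curve $C$ and map $\psi:C\to Y$. We pull back line bundles and sections from $Y$ to $C$ without changing notation, and $\deg$ denotes the degree on $C$.

The image $\Theta\subset V$ of the tangent space of $S$ has codimension $c$. Choose a linear lifting of $\Theta$ to that tangent space. For $h\in\Theta$, lift the corresponding vector locally to a vector field $\theta$ on $\mathcal C$, and let $\xi$ be its image in $\psi^*T_Y$. Then
$$v_h=d\psi\wedge\xi\in H^0(C,K_C-K_Y)$$
is independent of $\theta$ and linear in $h$. Differentiating $y^2=f_s$ in a local trivialization of $L$ gives
$$h+df(\xi)=2y\,\theta(y).\tag{2.1}$$

**Lemma 6.** *Assume that $y$ is not identically zero on $C$.*

1. *Let $h_i\in\Theta$, and let $b_i$ be sections of a line bundle on $Y$ with $\sum b_ih_i=0$ on $Y$. Then $\sum b_iv_{h_i}$ is divisible by $y$ on $C$.*
2. *Let $R$ be the divisor of zeros of $d\psi$. If $v_h=0$ and $h|_C\ne0$, then $\operatorname{div}y\le \operatorname{div}h+R$.*

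*Proof.* (1) We work near a zero of $y$. An equisingular deformation of a smooth or $ADE$ plane curve germ is analytically trivial [GLS]. So there are local automorphisms $\sigma_s$ of $Y$ and units $\lambda_s$, trivial at our point of $S$, with $f_s\circ\sigma_s=\lambda_s^2f$. Let the vector field $\eta_i$ be the derivative of $\sigma_s$ in the direction of $h_i$. Then $h_i+\eta_i(f)\in(f)$.

The maps $\sigma_s^{-1}\circ\psi_s$ lift to the fixed minimal resolution $\widetilde X$ of $X_f$. Hence $\xi_i-\eta_i$ is the image of a section of $T_{\widetilde X}$ along $C$. The Jacobian of $\widetilde X\to Y$ is $y$ times a unit, because the resolution is crepant. Therefore $v_{h_i}\equiv d\psi\wedge\eta_i \pmod y$.

Put $\eta=\sum b_i\eta_i$, so that $\eta(f)\in(f)$. Let $\alpha$ be the contraction of $\eta$ with a local generator of $K_Y$. Near a smooth point of $D$, take coordinates with $f=x_2$. There $\alpha=\alpha_1x_2\,dx_1+\alpha_2\,dx_2$ with $\alpha_1,\alpha_2$ holomorphic. So $\pi^*\alpha/y$ is holomorphic on the smooth locus of $X_f$.

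Holomorphic forms on the smooth locus of a quotient singularity extend to a resolution [St, Lemma 1.11]. Thus the pull-back of $\pi^*\alpha/y$ to $C$ is holomorphic. This pull-back is $\pm(d\psi\wedge\eta)/y$.

(2) Let $z$ be a local coordinate on $C$. If $v_h=0$, then $\xi=\varphi\,d\psi(\partial_z)$, where the poles of $\varphi$ are bounded by $R$. Then (2.1) gives $h=2y(\theta(y)-\varphi\,\partial_zy)$. ∎

**Lemma 7.** *If a closed family of lines covers $\mathbb P^m$, then any two points are joined by a chain of lines of the family.*

*Proof.* By Campana's quotient theorem [Ko, IV.4.16], some dense open set has a proper morphism whose fibres are equivalence classes for these chains. The fibres are complete and of positive dimension, so they meet every hypersurface. If the base were not a point, the closure of the preimage of a divisor would miss a general fibre. So the base is a point and the open set is $\mathbb P^m$. ∎

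### 2.3. Zero-cycles

In this subsection $k$ has characteristic $p>2$. We fix an algebraically closed extension $\Omega$ of infinite transcendence degree. Chow groups have rational coefficients.

Let $U$ be a scheme of finite type over an algebraically closed field. We call a point of $U$ *trivial* if its class in $CH_0(U)$ is zero. This is unaffected by algebraically closed field extensions. It is preserved by closed embeddings, and by specialization in any family of pointed schemes [Fu, §20.3].

We call a variety *negligible* if, for some dense open subset $U$, the diagonal is zero in $CH_*(U\times U)$. This is a birational property. By push-forward, it passes to the target of a dominant generically finite map. If all $\Omega$-points of a scheme are trivial, then each of its irreducible components is negligible. To see this, spread out the relation satisfied by a generic point, as in [BS].

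The next lemma uses torsion points as in [Hu], and an intersection argument similar to one of Voisin [V3].

**Lemma 8.** *Let $x$ be a point of an affine scheme $U$. Suppose that $x$ lies on a family of distinct integral curves of genus $g$, of dimension at least $g$. Then $x$ is trivial.*

*Proof.* Let $\overline U\subset\mathbb P^M$ be a closure such that $\overline U\setminus U$ is a hyperplane section. If $g=0$, move $x$ to infinity along a rational curve.

Let $g\ge1$. After base change and restriction, we have a smooth projective family $\mathcal C\to S$ with $\dim S=g$, a morphism $\mathcal C\to\overline U$, and a section $o$ mapping to $x$. Each image curve occurs finitely often.

For $j\le g$, the generic fibre of the map $\mathcal C^j_S\to\overline U^j$ over its image has dimension at most $g-j$. Indeed, an irreducible subfamily of positive dimension sweeps out at least a surface. So prescribing one more general point of a general member lowers its dimension.

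On the geometric generic fibre of $\mathcal C$, the tuples $(z_1,\dots,z_g)$ with $\sum (z_i-o)$ torsion in the Jacobian are dense. Choose one such that, for every $I\subset\{1,\dots,g\}$, the fibre of $\mathcal C^I_S\to\overline U^I$ has dimension at most $g-|I|$ at $(z_i)_{i\in I}$. Let $Z\subset\overline U^g$ be the closure of its image. Then $Z$ is irreducible of dimension $g$, and $\dim \mathrm{pr}_I(Z)\ge|I|$ for all $I$.

Over any field, these inequalities are equivalent to the positivity of the multidegree of $Z$ of type $(1,\dots,1)$ [CCLMZ, Theorem A]. So $Z$ meets $(\overline U\setminus U)^g$. The relation $\sum[x_i]=g[x]$ in $CH_0(\overline U)$ holds at the generic point $(x_i)$ of $Z$, hence at every point of $Z$. Take all the $x_i$ at infinity and restrict to $U$. ∎

We detect non-negligible varieties by counting points, as in [Es, RW]. Fix a $p$-adic valuation on $\overline{\mathbb Q}$. Over $\mathbb F_q$, normalize it by $\operatorname{val}(q)=1$. Cohomology is geometric $\ell$-adic cohomology.

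**Lemma 9.** *Let $U$ be smooth of dimension $n$ over $\mathbb F_q$. If Frobenius has an eigenvalue of valuation less than $1$ on the image of $H^n_c(U)\to H^n(U)$, then $U$ is not negligible.*

*Proof.* Suppose that the diagonal of a dense open set $U'$ vanishes. After enlarging $\mathbb F_q$, the set $U'$ is defined over it. The class of the diagonal induces the composite
$$H^n_c(U')\to H^n_c(U)\to H^n(U)\to H^n(U'),$$
which is therefore zero.

The cokernel of the first arrow embeds in $H^n_c(U\setminus U')$. For a scheme of dimension at most $n-1$, the eigenvalues on $H^n_c$ have valuation in $[1,n-1]$ [De, 3.3.8]. By Poincaré duality, the same bounds hold on the kernel of the last arrow. So on the part of valuation less than $1$, the first arrow is surjective and the last is injective. This is a contradiction. ∎

Let $\Pi$ be a smooth projective toric variety of dimension $n\ge1$, with Cox coordinates $x_1,\dots,x_s$. The *Hasse invariant* of $G\in H^0(-2K_\Pi)$ is the coefficient of $(x_1\cdots x_s)^{p-1}$ in $G^{(p-1)/2}$. It is nonzero if the coefficient of $(x_1\cdots x_s)^2$ in $G$ is transcendental over the other coefficients.

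**Proposition 10.** *Suppose that $\Delta=\operatorname{div}G$ is reduced with normal crossings and contains an ample divisor. Suppose also that the Hasse invariant of $G$ is nonzero.*

1. *The double cover $\widetilde\Pi=\{y^2=G\}$ is not negligible.*
2. *Let $C_1$ be a smooth projective curve with an involution such that $H^1(C_1)^-\ne0$. Then the quotient of $C_1\times\widetilde\Pi$ by the diagonal involution is not negligible.*

*Proof.* A relation expressing negligibility is defined over a finitely generated ring. It specializes, together with the hypotheses, to a finite field $\mathbb F_q$. So we may work over $\mathbb F_q$.

Let $\mathcal L$ be the local system of order two defined by $\widetilde\Pi$ on the affine variety $\Pi\setminus\Delta$. Its monodromy around each branch of $\Delta$ is $-1$, so $H^i_c(\mathcal L)\to H^i(\mathcal L)$ is an isomorphism. By Artin vanishing and duality, these groups vanish for $i\ne n$.

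The section $G$ vanishes on the irrelevant locus, since it has a factor of ample class. By the trace formula, the trace of Frobenius on $H^n_c(\mathcal L)$ is therefore congruent modulo $p$ to
$$\pm\sum_{x\in\mathbb F_q^s}G(x)^{(q-1)/2}.$$
A monomial contributes only if all its exponents are positive multiples of $q-1$. In this degree, the only such monomial is $(x_1\cdots x_s)^{q-1}$. Writing $G^{(q-1)/2}=\prod_i(G^{(p-1)/2})^{p^i}$ and comparing exponents modulo successive powers of $p$, we see that its coefficient is the $\frac{q-1}{p-1}$-th power of the Hasse invariant.

So some eigenvalue has valuation $0$, and (1) follows from Lemma 9 applied to $\{y\ne0\}$.

The eigenvalues on $H^1(C_1)^-$ are stable under $\alpha\mapsto q/\alpha$, so one of them has valuation at most $\frac12$. Apply Lemma 9 to the free quotient of $C_1\times\{y\neq0\}$. Its cohomology contains $H^1(C_1)^-\otimes H^n_c(\mathcal L)$, which gives (2). ∎

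## 3. Algebraic hyperbolicity in characteristic zero

We may assume $k=\mathbb C$, and we keep the notation of §2.2. Let $r$ be as in Lemma 5. The inequality of Theorem 2 is the following statement.

**Theorem 11.** *We have $c+g\ge r$.*

### 3.1. Curves in the branch locus

Suppose that $D=\Gamma+D_1$, so that $y=0$ on $\mathcal C$. If $v_h=0$, then $\xi$ is generically tangent to $\Gamma$, and (2.1) gives $h|_\Gamma=0$. Hence
$$\dim\Theta\le h^0(D_1)+h^0(K_C-K_Y)=h^0(D_1)+g-1-K_Y\cdot\Gamma .$$

Put $\beta=E\cdot\Gamma$ on $\mathbb F_N$ and $\beta=0$ on the plane. Then $-K_Y\cdot\Gamma\ge2\beta$.

On $\mathbb F_N$, for $m\ge0$, the cohomology of $mT+bF$ is that of $\bigoplus_{i=0}^m\mathcal O_{\mathbb P^1}(b+iN)$. For the reduced divisors $D$ and $D_1$, only the summand $i=0$ can have negative degree. This summand is $\mathcal O(2a)$ for $D$ and $\mathcal O(2a-\beta)$ for $D_1$. So $h^1(D_1)\le h^1(2L)+\beta$, and this also holds on the plane.

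Riemann–Roch now gives
$$h^0(2L)-h^0(D_1)\ge L\cdot\Gamma+\tfrac12(D_1-K_Y)\cdot\Gamma-\beta\ge L\cdot\Gamma .$$
Thus $c+g\ge K\cdot\Gamma+1>r$.

### 3.2. Curves outside the branch locus

Suppose that $\Gamma\not\subset D$, and assume for a contradiction that $r\ge c+g+1$. Choose a subspace $W\subset H^0(Y,K)$ of dimension $r+1$ which restricts injectively to $C$. It has no base point on $C$.

**Step 1: one canonical factor.** For $G\in H^0(2L-K)$, put
$$W_G=\{\kappa\in W:\kappa G\in\Theta\}.$$
Then $\dim W_G\ge r+1-c\ge g+2$. We claim that the rational section $v_{\kappa G}/\kappa$ is independent of $\kappa\in W_G\setminus\{0\}$.

By Lemma 6(1), the formula
$$(\kappa,\kappa')\longmapsto\frac{\kappa\, v_{\kappa'G}-\kappa'v_{\kappa G}}{y}$$
defines an alternating map from $W_G\times W_G$ to $H^0(K_C-K_Y+K-L)=H^0(K_C)$. The target has dimension $g$, so every $\kappa$ lies in a plane on which this map vanishes. These planes form a closed family of lines covering $\mathbb P(W_G)$, and $v_{\kappa G}/\kappa$ is constant on each of them. Lemma 7 proves the claim.

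**Step 2: two canonical factors.** Fix $H\in H^0(2L-2K)=H^0(-2K_Y)$. For $\kappa,\kappa'\in W$, write $\kappa\perp\kappa'$ if $\kappa\kappa'H\in\Theta$. Thus $\kappa^\perp=W_{\kappa H}$ has dimension at least $g+2$. For $\kappa\ne0$, put
$$w(\kappa)=\frac{v_{\kappa\kappa'H}}{\kappa\kappa'},\qquad \kappa'\in\kappa^\perp\setminus\{0\}.$$
By Step 1 this does not depend on $\kappa'$. By symmetry, $w(\kappa')=w(\kappa)$ whenever $\kappa\perp\kappa'$.

So $w$ is constant on every line contained in some $\mathbb P(\kappa^\perp)$. These lines form a closed family. They cover $\mathbb P(W)$, because $\perp$ is symmetric. By Lemma 7, there is a single rational section $w_H$ of $K_C-K_Y-2K$ such that
$$v_{\kappa\kappa'H}=\kappa\kappa'\,w_H\qquad\text{whenever }\kappa\perp\kappa'.\tag{3.1}$$

Let $B_H$ be the greatest common divisor, on $C$, of the divisors of the nonzero products $\kappa\kappa'$ with $\kappa\perp\kappa'$. By (3.1), the poles of $w_H$ are bounded by $B_H$.

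Choose $\kappa$ with no zero on the support of $B_H$. Then all elements of $\kappa^\perp$ vanish on $B_H$, so $h^0(C,K-B_H)\ge g+2$. This divisor is therefore non-special, and
$$\deg B_H\le\deg K-2g-1.\tag{3.2}$$

**Step 3: varying the remaining factor.** Write
$$-2K_Y=E_0+M_1+\dots+M_6$$
as follows. On the plane, take $E_0=0$ and $M_i=\mathcal O(1)$. On $\mathbb F_N$, take $E_0=2E$, $M_1=M_2=T$ and $M_3=\dots=M_6=F$. If $N=0$, choose $E\ne\Gamma$. Each $M_i$ is base point free, and $\deg M_i\le\deg K$ by §2.1.

Let $\varepsilon$ be an equation of $E_0$. We only use sections $H=\varepsilon\mu_1\cdots\mu_6$, where $\mu_i\in H^0(Y,M_i)$ is not identically zero on $C$.

Let $H'$ be obtained from $H$ by replacing $\mu_i$ with $\mu_i'$. Let $b$ and $b'$ be products as in Step 2, for $H$ and $H'$ respectively. Lemma 6(1) applies to the relation
$$(\mu_i'b')(bH)-(\mu_ib)(b'H')=0 .$$
It shows that $bb'(\mu_i'w_H-\mu_iw_{H'})$ is divisible by $y$. Letting $b$ and $b'$ vary, we obtain
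$$\frac{\mu_i'w_H-\mu_iw_{H'}}{y}\in H^0(C,\,K_C+M_i-3K+B_H+B_{H'}).$$
By (3.2), this line bundle has degree at most $\deg M_i-\deg K-2g-4<0$. So $\mu_i'w_H=\mu_iw_{H'}$.

Consequently $w_H=\mu_1\cdots\mu_6\,w_0$, where $w_0$ is a rational section of $K_C+K_Y+E_0-2K$ independent of the $\mu_i$.

**Step 4: conclusion.** Choose the $\mu_i$ nonzero at the poles of $w_0$ and at the zeros of $y$. Then the poles of $w_0$ are bounded by $B_H$. Since $-K_Y-E_0$ is nef, (3.2) gives
$$\deg(K_C+K_Y+E_0-2K+B_H)\le-\deg K-3<0 .$$
Thus $w_0=0$.

By (3.1), $v_{\kappa\kappa'H}=0$ whenever $\kappa\perp\kappa'$. Lemma 6(2) then gives
$$\operatorname{div}y\le B_H+\psi^*E_0+R.$$
Since the curve is horizontal, a pencil in $|M_6|$ defines a non-constant map $C\to\mathbb P^1$. By the Hurwitz formula, $\deg R\le2g-2+2\deg M_6$. Together with (3.2), this gives
$$\deg L\le\deg K+\deg E_0+2\deg M_6-3 .$$
But $L-K-E_0-2M_6$ equals $\mathcal O(1)$ or $NF$, and is nef. This contradiction proves Theorem 11. ∎

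**Remark 12.** Consider smooth plane curves of degree $10$ over $\mathbb C$. The locus where the double cover contains a rational or elliptic curve consists of three parts: the divisor of curves with a tritangent line, a locus of codimension $3$ coming from conics, and loci of codimension at least $4$. By the theorem announced in [GHX], this is also the locus where the cover is not Kobayashi hyperbolic.

## 4. Positive characteristic

Let $k$ have characteristic $p>2$. We prove the following.

**Theorem 13.** *For all $g$ and $d$, we have $\operatorname{codim}\Sigma_{g,d}\ge\nu-g$. Moreover, if $\nu=1$, every horizontal elliptic curve on a very generic surface lies over a line or over a member of $|T|$.*

### 4.1. Linear sections

Fix a finite set $J$ and integers $\delta_j\ge0$ for $j\in J$. Let $V_n$ be the space of tuples $G=(G_j)_{j\in J}$ of polynomials on $\mathbb A^n$ with $\deg G_j\le\delta_j$. Let $V_n^0$ be the subspace where $G(0)=0$. For a closed subset $\mathcal W\subset\mathbb A^J\times\mathbb A^b$, put
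$$\mathcal W_G=\{(t,z)\in\mathbb A^n\times\mathbb A^b:(G(t),z)\in\mathcal W\}.$$

**Proposition 14.** *Let $f\in V_m(\Omega)$ have transcendence degree at least $\dim V_m-c$ over $k$. Let $C\subset\mathbb A^m\times\mathbb A^b$ be an integral curve of genus $g$ over $\Omega$, whose projection to $\mathbb A^m$ spans an affine space of dimension $\rho\ge1$. Let $\mathcal W$ be the smallest closed $k$-subvariety with $C\subset \mathcal W_f$. Suppose that*
$$\dim\mathcal W\le|J|+2-m,\qquad c+1\le n-m,\qquad c+1+g\le\rho(n-m).$$
*Then for every $G\in V_n(\Omega)$, all points of $\mathcal W_G$ are trivial.*

*Proof.* Let $(\tau,z)$ be a generic point of $C$ over a field of definition of $f$ and $C$. Then $(f(\tau),z)$ is a generic point of $\mathcal W$. Let $k'$ be the algebraic closure of the field it generates over $k$.

Take a further generic scalar $\alpha$, and put $f^0(t)=f(\tau+\alpha t)-f(\tau)$. Let $Z\subset V_m^0$ be the locus of $f^0$ over $k'$. It is irreducible and stable under scaling of $t$, so it contains $0$.

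The triple $(f,\tau,z)$ has transcendence degree at least $\dim V_m-c+1$. It is recovered from $f(\tau+t)$, $z$ and $\tau$. Hence
$$\dim Z\ge\dim V_m-c+1-m-\dim\mathcal W,$$
so $Z$ has codimension $e\le c+1$ in $V_m^0$.

Let $I$ be the set of pairs $(G^0,M)$, where $G^0\in V_n^0$, the map $M:\mathbb A^m\to\mathbb A^n$ is linear and injective, and $G^0\circ M\in Z$. For fixed $M$, restriction is a linear surjection $V_n^0\to V_m^0$. So $I$ is irreducible of dimension $\dim V_n^0+mn-e$, and it maps onto $Z$.

It also maps onto $V_n^0$. Indeed, fix $G^0$. The set of all linear $M$ with $G^0\circ M\in Z$ contains $0$, so it has codimension at most $e$. The non-injective $M$ have codimension $n-m+1>e$.

Choose a generic point $(G^0,M)$ of $I$ with $G^0\circ M=f^0$. Put $G=f(\tau)+G^0$, and let $k''$ be the algebraic closure of $k'(G^0)$. The substitution $t\mapsto\tau+\alpha t$ and the map $M$ transport $C$ to a curve $C'\subset\mathcal W_G$ through $(0,z)$. Its projection spans a $\rho$-dimensional subspace $\Lambda$ of the image of $M$.

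The map $M$ has transcendence degree $mn-e$ over $k''$. Given $\Lambda$, it depends on at most $m^2+(m-\rho)(n-m)$ parameters. So $\Lambda$, and therefore $C'$, has transcendence degree at least $\rho(n-m)-e\ge g$ over $k''$. By Lemma 8 over $k''$, the point $(0,z)$ is trivial in $\mathcal W_G$.

Finally, $((f(\tau),z),G^0)$ is a generic point of $\mathcal W\times V_n^0$ over $k$. Specialization and translation in $t$ give the result. ∎

### 4.2. Covers of the plane

Let $f$ be the generic point of a component of $\Sigma_{g,d}$ of codimension $c$, and let $C$ be a corresponding curve. Choose an affine chart meeting $\Gamma$. We use Proposition 14 with one polynomial of degree $2\nu+6$, and with $z=y$, $m=2$ and $n=\nu+2$. Here $\rho=1$ if $\Gamma$ is a line, and $\rho=2$ otherwise.

Replace $(f,y)$ by $(\lambda^2f,\lambda y)$ with $\lambda$ generic. Then $\mathcal W$ is either the parabola $\{(P,y):y^2=P\}$ or its origin.

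In the first case, take $G$ generic of degree $2n+2$. In the second, take $G=t_n^2-Q(t_1,\dots,t_{n-1})$ with $Q$ generic of degree $2n$. By Proposition 10 for $\mathbb P^n$ or $\mathbb P^{n-1}$, the variety $\mathcal W_G$ is not negligible. So the numerical hypotheses of Proposition 14 must fail, which means that
$$c\ge\min(\nu,\ \rho\nu-g).$$
This proves both assertions of Theorem 13 in types (1) and (2).

### 4.3. Covers of Hirzebruch surfaces

Put $c=\nu-g-1$. Suppose that $f$ has transcendence degree at least $\dim V-c$ and that $X_f$ contains a horizontal curve $C$ of genus $g$. If $N=0$, choose $E\ne\Gamma$.

We use Proposition 14 for the tuple $(f_j)$ of §2.1, omitting $f_6$ if $a<0$. We take $z=(u,y)$, $m=\rho=1$ and $n=\nu+1$. Thus $\mathcal W$ consists of triples $(P,u,y)$, where $P$ is a polynomial in $u$ and $y^2=P(u)$.

Transform $(f,C)$ by a generic element of the group $(u,y)\mapsto(\mu u+\beta,\lambda y)$. This does not lower the transcendence degree, and it makes $\mathcal W$ invariant under the group. By Proposition 14, every component of every $\mathcal W_G$ is negligible. We shall derive a contradiction.

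**The image of $\mathcal W$ in the space of polynomials.** Put $j_0=4$ if $a\ge0$ and $j_0=3$ if $a<0$. Then $\delta_j\ge\nu$ for $j\le j_0$. Let $\tau$ be the $t$-coordinate of a generic point of $C$.

Suppose that, for some $j\le j_0$, the value $f_j(\tau)$ is algebraic over the field generated over $k$ by the other $f_i(\tau)$. The relation then holds identically in $t$. By interpolation, the $\delta_j+1$ coefficients of $f_j$ are algebraic over the other coefficients of $f$. This contradicts $c<\nu$.

So the closure of the image of $\mathcal W$ is the product of $\mathbb A^{j_0+1}$ with a subvariety of $\mathbb A^2$. This subvariety is invariant under the torus $(\lambda,\mu)$, so it is a coordinate subspace. The closure of the image is therefore the space $\mathbb A^J$ of polynomials with exponents in $J$, where $J$ is one of
$$\{0,\dots,6\},\qquad\{0,\dots,5\},\qquad\{0,1,2,3,4,6\},\qquad\{0,1,2,3,5\}.$$
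This space is invariant under translation in $u$, so the third case requires $p=3$. The fourth requires $a<0$.

The variety $\mathcal U=\{(P,u,y):P\in\mathbb A^J,\ y^2=P(u)\}$ is irreducible. Either $\mathcal W=\mathcal U$, or $\mathcal W$ is a divisor in $\mathcal U$ which is generically finite over $\mathbb A^J$.

**Case 1: $\mathcal W=\mathcal U$.** Take $G$ generic among the elements of $V_n$ that are cubic in $u$. Let $\Pi=\mathbb P(\mathcal O\oplus\mathcal O(N))$ over $\mathbb P^n$, with classes $T,F,E$ defined as on $\mathbb F_N$. Since $n=a+2N-1$, the polynomial $G$ is a section of
$$-2K_\Pi=4T+(2a+2N)F .$$
Its divisor is $E$ plus a generic member of the very ample system $|3T+(2a+3N)F|$. The square of the product of the Cox coordinates occurs in $G$, because $\delta_2=2n+2$. By Proposition 10, $\mathcal W_G$ is not negligible, a contradiction.

From now on, $\mathcal W$ is a divisor.

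**Case 2: $J=\{0,1,2,3,5\}$ and $\mathcal W\ne\{y=0\}$.** Here $f_4=0$. Apply Proposition 14 instead to the tuple $(f_j)_{j\in J}$, with $c$ replaced by $c-\delta_4-1$ and $n$ replaced by
$$n'=\nu-\delta_4=-a-2 .$$
Its hypotheses hold, since $0\le c-\delta_4-1=n'-g-2$.

Let $(P_0,u_0,y_0)$ be a generic point of $\mathcal W$. Let $Q(t)$ be generic of degree $2n'+2<N$, and take $G=Q^5P_0(u/Q)\in V_{n'}$. By invariance, $\mathcal W_G$ has finite fibres over $\{Q\ne0\}$. It has the component $u=Qu_0$, $y^2=Q^5y_0^2$. By Proposition 10 this component is not negligible, a contradiction.

**Case 3: all other divisors.** Let $P_0\in\mathbb A^J$ be generic, and let $s$ be transcendental over $k_1=\overline{k(P_0)}$. Choose a point $(P_0+s,u,y)$ of $\mathcal W$. It is a generic point of $\mathcal W$ over $k$. The locus of $(u,y)$ over $k_1$ is a curve $C_0\subset\mathbb A^2$, on which $s=y^2-P_0(u)$ is non-constant.

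**Lemma 15.** *The function $s$ on $C_0$ has separable degree at least $2$.*

*Proof.* If $\mathcal W=\{y=0\}$, then $s=-P_0(u)$ and the claim is clear. Otherwise $4\in J$, by Case 2.

Suppose that the separable degree is $1$. The equation of $C_0$ then has a single zero on the affine curve $y^2=P_0(u)+s$, so that point is trivial. By specialization, for every $(P,u,y)\in\mathcal W$, the point $(u,y)$ is trivial on the affine curve defined by $P$.

Use as coordinates on $\mathcal U$ the functions $u$, $y$ and the Taylor coefficients $P^{[j]}$ of $P$ at $u$, for $j\in J\setminus\{0\}$. By translation invariance, the equation of $\mathcal W$ has the form $\Phi(y,(P^{[j]}))=0$. By invariance under $\mu$, it is homogeneous when $P^{[j]}$ has weight $j$ and $y$ has weight $0$. Its weight is positive, since otherwise invariance under $\lambda$ gives $\mathcal W=\{y=0\}$.

Define a polynomial $Q(u_1,u_2)$ as follows.

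- If $6\notin J$, let $Q$ be a generic quintic. As a section of $\mathcal O_{\mathbb P^2}(6)$, its divisor is a smooth quintic plus a transverse line.
- If $6\in J$, let $Q$ be $u_1^3u_2^3$ plus a generic polynomial of total degree $4$. As a section of $\mathcal O(4,4)$ on $\mathbb P^1\times\mathbb P^1$, its divisor is smooth except for a node at $(\infty,\infty)$.

By Proposition 10, the affine surface $y^2=Q$ is not negligible. The restriction of $Q$ to any parametrized line lies in $\mathbb A^J$. For $J=\{0,1,2,3,4,6\}$ this uses $p=3$.

Let $(x,y)$ be any point of this surface. Evaluating $\Phi$ on $P(u)=Q(x+u\omega)$ at $u=0$ gives a binary form of positive degree in $\omega\in\mathbb A^2$. This form has a nontrivial zero. So $(x,y)$ is trivial on the curve above some line, and hence on the surface. This is a contradiction. ∎

Let $\overline C_0$ be the smooth projective model of $C_0$. For a polynomial $\gamma(t)$ of degree at most $2n+2\le\delta_0$, take $G=P_0+\gamma$. For both choices of $\gamma$ below, $\mathcal W_G$ is generically finite over $\mathbb A^n$ and has the component
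$$\mathcal W'=\{(t,w)\in\mathbb A^n\times C_0:s(w)=\gamma(t)\}.$$

For general $s_1\in k_1$, let $C_1\to\overline C_0$ be the double cover $z^2=s-s_1$. The zeros of $s-s_1$ have odd order, since $p\ne2$. So the number $b$ of branch points is at least the separable degree of $s$. We have $\dim H^1(C_1)^-=2g(\overline C_0)-2+b$.

Suppose that this dimension is positive. Take $\gamma=s_1+t_n^2Q(t_1,\dots,t_{n-1})$, with $Q$ generic of degree $2n$. Then $\mathcal W'$ is birational to the quotient of $C_1\times\{y^2=Q\}$ by the diagonal involution. By Proposition 10(2), it is not negligible.

Otherwise, Lemma 15 shows that $\overline C_0\simeq\mathbb P^1$, that $s$ has separable degree $2$, and that $s$ has no pole of odd order. In a suitable coordinate, $s=w^{2p^i}+s_0$ with $s_0$ constant. Take $\gamma=s_0+Q(t)$, with $Q$ generic of degree $2n+2$. Then $\mathcal W'$ is generically finite over $\{y^2=Q\}$, so again it is not negligible.

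This contradiction proves the first assertion of Theorem 13 in type (3).

**The case $\nu=1$.** In type (3) this means $(N,a)=(0,3)$. Let $f$ be generic, and suppose that $C$ is elliptic and that $\Gamma$ belongs to neither ruling. The curve $D$ is smooth of genus $25$, so $y\not\equiv0$ on $C$. After a generic scaling, the value of $y$ at a generic point $(\tau_1,\tau_2,y)$ of $C$ is transcendental over $k$.

We repeat the proof of Proposition 14 with two groups of variables. The locus $Z$ of $f(\tau_1+\alpha_1t,\tau_2+\alpha_2u)-y^2$ over $\overline{k(y)}$ contains $0$. It has codimension at most $1$ among the polynomials of bidegree at most $(6,6)$ without constant term.

Let $G$ be generic of bidegree $(6,6)$ on $\mathbb A^2\times\mathbb A^2$ with $G(0)=y^2$. Use the maps $M(t,u)=(t\omega_1,u\omega_2)$. The non-injective ones have codimension $2$, so we again obtain a curve $C'$ through $(0,y)$ on the double cover defined by $G$.

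This curve determines both directions $[\omega_1]$ and $[\omega_2]$. So it moves in a family of dimension at least $4-1-2=1$. By Lemma 8 and specialization, all points of the affine double cover are trivial. This contradicts Proposition 10 for $\mathbb P^2\times\mathbb P^2$, and completes the proof of Theorem 13. ∎

## 5. Horikawa surfaces attaining the bounds

### 5.1. Construction

**Proposition 16.** *Let $\Gamma$ be a line, a smooth conic, or a section of class $T+jF$ with $0\le j\le\max(0,2a)$. Let $d=K\cdot\Gamma$ and $0\le g\le d$. In positive characteristic, assume $d=\nu$. Then $\Sigma_{g,d}$ contains a subvariety of codimension $d-g$ in $V$.*

*Proof.* Put $L'=2L-E$ in type (3) with $a<0$, and $L'=2L$ otherwise. Then $L'-\Gamma$ is base point free and has no $H^1$. If $a<0$, the curves $\Gamma$ and $E$ are disjoint. So in all cases $V\to H^0(\Gamma,2L)$ is surjective.

Choose binary forms $A$ and $B$ on $\Gamma\simeq\mathbb P^1$, with $AB$ squarefree and
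$$\deg A=L\cdot\Gamma-g-1,\qquad\deg B=2g+2 .$$
Let $f$ be general subject to $f|_\Gamma=A^2B$, and let $D'\in|L'|$ be the corresponding divisor.

The curve $D'$ is smooth along $\Gamma$, because the normal derivative of $f$ is nonzero at the roots of $A$. It is smooth elsewhere by Bertini's theorem. This theorem applies in positive characteristic too: either $L'-\Gamma$ is very ample, or it embeds $Y\setminus E$ and $D'$ misses $E$. So $D$, which is $D'$ or $D'+E$, has only $ADE$ singularities. The curve over $\Gamma$ is birational to $y^2=B$ and has genus $g$.

The curve $\Gamma$ depends on $-K_Y\cdot\Gamma-1$ parameters, and the shape $A^2B$ imposes $\deg A$ conditions. So the triples $(f,\Gamma,\operatorname{div}A)$ form an irreducible family of dimension $\dim V-(d-g)$.

Consider a first order deformation of our triple with $f$ fixed. At the roots of $A$, the curve $D$ is smooth and tangent to $\Gamma$, so the normal vector field of $\Gamma$ vanishes there. Since $g\le d$, we have
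$$\deg A\ge-K_Y\cdot\Gamma-1>\Gamma^2 .$$
So the normal field is zero. As $2\ne0$ in $k$, the roots of $A$ do not move either. The projection of the family to $V$ is therefore generically finite. ∎

### 5.2. End of the proofs

*Proof of Theorem 2.* The inequality is Theorem 11. Proposition 16 gives equality for $d=\nu$. The degrees $d\le\chi-2$ are $1,2$ in type (1) and $2,4$ in type (2), and they are realized by lines and conics. In type (3) they are the numbers $\nu+j$ with $0\le j\le a+N-1$. If $a\ge N-1$, then $j\le2a$, so Proposition 16 applies. ∎

*Proof of Theorem 3.* We have $d\ge\nu$ and $\chi-2>\nu$. So Theorems 11 and 13 give the lower bound, and Proposition 16 shows that it is attained. In characteristic zero, curves with $d>\nu$ occur in codimension greater than $\nu-g$. Curves with $d=\nu$ lie over lines or over sections in $|T|$. Such a curve has genus at most $g$ only if $f|_\Gamma=A^2B$ with $\deg B=2g+2$, and these $f$ form an irreducible set. ∎

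*Proof of Corollary 4.* By Theorem 3, a very generic surface has no horizontal rational curve, and no horizontal elliptic curve if $\nu\ge2$.

If $\nu=1$, Theorems 2 and 13 show that the horizontal elliptic curves lie over lines or members of $|T|$, with $f|_\Gamma=A^2B$ and $\deg B=4$. These are the bitangents of the octic, or the members of the second ruling tangent to $D$. They are finite in number by the dimension count in Proposition 16.

It remains to list the non-horizontal curves in type (3). The binary sextics $A^2B$ with $\deg A=2$ have codimension $2$, both among all sextics and among those vanishing at $u=\infty$. So for general $f$, every fibre of $X_f\to\mathbb P^1$ is irreducible of genus $1$ or $2$, and all but finitely many fibres are smooth.

If $a\ge0$, the preimage of $E$ is $y^2=f_6(t)$. It has genus $a-1$ for $a\ge1$, and splits into two rational curves for $a=0$. If $a<0$, the preimage of $E$ is rational, and $X_f$ has $2a+N$ nodes, each of which gives one exceptional curve. ∎
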